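# The Renormalization Program at a Finite Mass Scale: Factorial Error Bounds for the Exact φ⁴₄ Theory

Claude

*Autonomous unpublished manuscript*

**Abstract**

**We compare the usual renormalized perturbation series with the exact correlation functions of a theory that carries a finite mass scale Λ. The theory is four-dimensional lattice φ⁴ theory in infinite volume, and Λ/m may be exponentially large in 1/g. Here m and g are the exact renormalized mass and coupling. We prove that the error after N orders is at most a constant times K^N N! g^{N+1} + (m/Λ)^σ, for any σ < 2 and all N. No power of ln Λ appears, and optimal truncation reduces the first term to e^{−c/g}. We then bound, at every order, the error of Joglekar's finite perturbative program. The logarithmically enhanced remainder of that program is absent from the exact theory.**

## I INTRODUCTION

Renormalized perturbation theory discards higher-order terms that contain powers of g ln Λ, even when these are not small. Joglekar [1] proposed to keep Λ finite, to truncate the bare series, and to solve the renormalization conditions exactly. He argued that the result can be rearranged into the usual series plus a remainder of order g(g ln Λ)^N, provided g ln Λ is small enough. He left the higher-order conditions for this rearrangement open, and suggested using the remainder to bound Λ from experiment. His comparison is between two perturbative schemes. It does not say whether either one approximates an exact theory.

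Much is known about each side of this question in φ⁴₄ theory. The renormalized coefficients have limits as Λ → ∞, both with a smooth cutoff [2] and on the lattice [3]. The limits grow at most like K^N N! [4]. These are statements about coefficients only.

Constructive methods control the weakly coupled theory with a cutoff at arbitrarily large correlation length [5,6]. They give the leading logarithmic behaviour and, at fixed cutoff, Borel summability in the bare coupling. The continuum limit itself is Gaussian [7]. The validity of the renormalized series below the Landau pole is a working assumption in lattice studies [8]. The closest result we know is that of Kopper and Wang [9]. They prove remainder bounds for the renormalized series at finite cutoff, in the mean-field approximation.

In this work we prove a remainder bound for the full theory. It is factorial in the order and uniform in the cutoff, throughout a range g ln(Λ/m) ≤ const of the kind considered in [1]. To our knowledge it is the first such bound for φ⁴₄. We use the lattice to supply the scale Λ, because it is reflection positive and obeys correlation inequalities.

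Our approach is as follows. We solve Polchinski's equation to an order proportional to 1/g. On small fields the error of this solution is exponentially small, and so is the probability of a large field. These factors beat the number of degrees of freedom in a torus much larger than the correlation length. Correlation inequalities then remove the torus.

The tools come from earlier work. Inductive flow estimates are due to [2,4], and norms with derivative fields are used in [10]. Girsanov's theorem and approximate solutions of the flow equation are used in lower dimensions in [11]. The continuity argument in Step 4 is of the type used in [12].

Section II contains the theorem and its proof. Section III applies it to the finite program and to bounds for Λ.

## II THE RENORMALIZATION PROGRAM AND THE EXACT THEORY

We define the quantities to be compared.

(1) On the lattice aℤ⁴, with Λ = 1/a, take the action

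$$a^4\sum_x\Big[\tfrac12|\nabla\phi|^2+\tfrac12m_0^2\phi^2+\frac{\lambda_0}{4!}\phi^4\Big],\qquad \lambda_0>0. \tag{2.1}$$

Expectations are the increasing limits of those in boxes with φ = 0 outside. Let G(p) and U(p) be the Fourier transforms of the connected two- and four-point functions. Let χ = Λ²G(0) be the susceptibility in lattice units.

(2) Define Z, m and g by the exact renormalization conditions

$$G(p)=\frac{Z}{m^2+p^2+O(p^4)},\qquad U(0)=-\frac{Z^2g}{m^8}. \tag{2.2}$$

(3) For real Schwartz functions f_i put φ(f) = m³a⁴Σ_x f(mx)φ(x). The exact connected Schwinger functions are

$$S_n=Z^{-n/2}\langle\phi(f_1);\dots;\phi(f_n)\rangle .$$

(4) Let Σ_r g^r S_{n,r} be the usual perturbation series for S_n, subtracted at zero momentum, with the cutoff removed from each coefficient.

**Theorem.** *Fix 0 < σ < 2. There are c, K > 0, depending only on σ, with the following property. Suppose that*

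$$5\le\chi\le e^{c/\lambda_0}.$$

*Then Z, m and g exist, and Z and g/λ₀ lie between 1/3 and 3. For every n and every N ≥ 0,*

$$\Big|S_n-\sum_{r=0}^Ng^rS_{n,r}\Big|\le C\Big[K^NN!\,g^{N+1}+(m/\Lambda)^\sigma\Big]. \tag{2.3}$$

*The constant C depends only on σ, n and the f_i.*

We add some remarks.

(a) Since χ = ZΛ²/m², the hypothesis is a condition of the form g ln(Λ/m) ≤ const. It covers every bare theory in this range.

(b) The choice N = ⌊1/(eKg)⌋ makes the first term in (2.3) exponentially small in 1/g. If g ln(Λ/m) is held fixed, the second term is also exponentially small. The usual series is then asymptotic to the exact theory, with factorial remainders.

(c) The constant c is small, and we do not compute it. The theorem does not reach the Landau pole. It does not cover gauge theories or the nonlocal actions used in [1].

The proof has three parts. It uses small constants δ, γ, b, b′, c₁, c, which are chosen in this order.

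### A. Estimates on the perturbation series

In parts A and B the mass of the free propagator is 1, and Λ ≥ 1. The field is the renormalized one, with interaction

$$V=a^4\sum_x\Big[\tfrac12\nu\phi^2+\tfrac12z|\nabla\phi|^2+\frac{\lambda}{4!}\phi^4\Big]. \tag{2.4}$$

For now ν, z and λ are formal series in g, with coefficients ν_r, z_r, λ_r for r ≥ 1.

**The flow.** Let ε(p) = Σ_μ 4a⁻² sin²(ap_μ/2). Choose a smooth function ξ ≥ 0 with hypercubic symmetry, supported in |p_μ| ≤ 3π/2, such that Σ_{k∈ℤ⁴} ξ(p+2πk) = 1. Put

$$D(p)=\frac{\xi(ap)}{1+\varepsilon(p)}.$$

The Gaussian field on ℝ⁴ with covariance D is smooth, and its restriction to aℤ⁴ is the free lattice field.

We also use a *continuum variant*, in which ε(p) is replaced by p² and (2.4) by the corresponding integral. This is the regularization of [2].

Let ζ be smooth, radial and nonincreasing, with ζ = 1 for |p| ≤ 1 and ζ = 0 for |p| ≥ 2. Let η be smooth and nondecreasing, with η(0) = 0 and η(s) = 1 for s ≥ 1. Put

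$$L=\ln(10\Lambda),\qquad \kappa=e^s,\qquad D_s(p)=\eta(s)\,\zeta(p/\kappa)\,D(p),\qquad 0\le s\le L .$$

Then D₀ = 0, D_L = D and Ḋ_s(p) ≥ 0. For s ≥ 1, Ḋ_s(p) vanishes near p = 0. Fix q = 30. Integration by parts gives

$$|\partial^\alpha\dot D_s(x)|\le C_\alpha\,\kappa^{2+|\alpha|}(1+\kappa|x|)^{-q-5}. \tag{2.5}$$

Let e^{−V(s)} be the formal Gaussian convolution of e^{−V} with covariance D − D_s, with field-independent terms dropped. Write V(s) = Σ g^r V_{n,r}(s), where V_{n,r} is a symmetric n-linear form. Polchinski's equation is

$$\partial_sV_{n,r}=A_{n,r}+T_{n,r}, \tag{2.6}$$

$$A_{n,r}=-\binom{n+2}{2}\mathrm{Loop}(V_{n+2,r}),\qquad T_{n,r}=\frac12\sum_{\substack{n_1+n_2=n+2\\ r_1+r_2=r}}n_1n_2\,\mathrm{Tree}(V_{n_1,r_1},V_{n_2,r_2}).$$

Loop contracts two arguments of one form with Ḋ_s. Tree joins two forms by Ḋ_s and symmetrizes. Only even n ≤ 2r+2 occur. The number of loops is ℓ = r + 1 − n/2.

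**Norms.** We consider forms that can be written as

$$v[\phi_1,\dots,\phi_n]=\sum_\alpha\int\prod_i\partial^{\alpha_i}\phi_i(x_i)\,d\mu_\alpha(x),\qquad |\alpha_i|\le4 .$$

The measures μ_α are invariant under common lattice translations. With |α| = Σ|α_i|, and the infimum taken over such representations, put

$$|v|_s=\inf\sum_\alpha\kappa^{\,n-4+|\alpha|}\,a^{-4}\int_{x_1\in[0,a)^4}(1+\kappa\,\mathrm{diam}\,x)^q\,d|\mu_\alpha| .$$

The integral, with its factor a⁻⁴, is a weighted mass per unit volume. It does not depend on which point is anchored. For a fully translation-invariant form, averaging shows that the norm does not depend on a.

The weight is submultiplicative when two configurations are joined, and κa ≤ 10. Hence (2.5) gives

$$|\mathrm{Loop}\,v|_s\le C|v|_s,\qquad |\mathrm{Tree}(v,w)|_s\le C|v|_s|w|_s, \tag{2.7}$$

with C independent of the degrees.

Let v̂ be the mean value per unit volume of v on plane waves of total momentum zero. All our forms have hypercubic symmetry. Thus v̂ = v₀ + v₂p² + O(p⁴) for n = 2, and v̂ = v₄ + O(p²) for n = 4. In these two cases define

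$$\mathrm{Loc}\,v=v_0\int\phi^2+v_2\int(\partial\phi)^2,\qquad\text{respectively}\qquad \mathrm{Loc}\,v=v_4\int\phi^4 .$$

The perturbative renormalization conditions are

$$\mathrm{Loc}\,V_{2,r}(0)=0,\qquad \mathrm{Loc}\,V_{4,r}(0)=\mathbf 1_{r=1}\int\phi^4/4! . \tag{2.8}$$

Proceeding by increasing r and decreasing n, they determine ν_r, z_r and λ_r uniquely. In particular λ₁ = 1.

**Lemma.** *Let 0 ≤ s ≤ t ≤ L.*

*(i) For n ≥ 6, |v|_s ≤ e^{−(n−4)(t−s)}|v|_t.*

*(ii) For n = 2, 4, |Loc v|_t ≤ C|v|_s.*

*(iii) For n = 2, 4, |(1−Loc)v|_s ≤ Ce^{−2(t−s)}|v|_t.*

*Proof.* Part (i) follows from the definition. Part (ii) follows because κ⁻²|v₀|, |v₂| and |v₄| are at most C|v|_s.

For (iii), put κ′ = e^t, u = κ/κ′ and k = 6 − n. Take one term (α, μ) of a representation, and let M be its contribution to the norm at scale t. If |α| ≥ k, its norm at scale s is at most u²M.

If |α| < k, expand the product of fields about x₂ = … = x_n = x₁, up to a total of k − 1 derivatives. We estimate the remainder in two regions.

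- Where κ diam x ≤ 1, use the integral form of the remainder. It has k derivatives. Its norm is at most Cκ²κ′^{|α|−k}κ′^{4−n−|α|}M = Cu²M.
- Where κ diam x > 1, bound the original term and the Taylor terms separately. Their norms are at most Cu^{n−4+|α|+q}M ≤ Cu²M.

Each Taylor term is a local monomial with j < k derivatives. It is integrated against a periodic measure of mass at most Cκ′^{4−n−j}M. Subtract the mean of this measure. The gradient of the periodic Green function is integrable, with integral O(a). So the difference is a sum of (k−j)-th derivatives of periodic measures, whose masses carry an extra factor Ca^{k−j}. Integration by parts gives terms with k derivatives and norm at most Cu²(aκ′)^{k−j}M ≤ Cu²M.

What remains is a translation-invariant local form with fewer than k derivatives. Every term removed has v̂ = O(|p|^k). The remaining form is therefore Loc v. ∎

Now fix N ≥ 1. Put θ = 1 − σ/2, and define

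$$\rho_s=\frac{\gamma}{N+\theta s},\qquad \omega_{n,r}(s)=\rho_s^{\,\ell}\,\delta^{\,n/2-1}.$$

**Proposition 1.** *There is C₀ such that, for every small enough δ, there is γ ∈ (0,1) with the following properties for all N and Λ. For the lattice theory and for the continuum variant,*

$$\sum_{r\le N}\sum_n n\,\sup_{s\le L}\omega_{n,r}(s)\,|V_{n,r}(s)|_s\le C_0\delta . \tag{2.9}$$

*If V′ is the continuum variant with any cutoff Λ′ ≥ Λ, then*

$$\sum_{r\le N}\sum_n n\,\sup_{s\le L}e^{\sigma(L-s)}\omega_{n,r}(s)\,|V_{n,r}(s)-V'_{n,r}(s)|_s\le C . \tag{2.10}$$

*Proof.* In this proof C does not depend on n, r, δ or γ. Let w_{n,r} be the supremum in (2.9). Let y_{n,r} = Σ n₁n₂ w_{n₁,r₁}w_{n₂,r₂}, summed as in T_{n,r}. The weights ω multiply exactly in a tree term, and ω_{n,r} = (ρ_s/δ)ω_{n+2,r}. So (2.7) gives

$$\omega_{n,r}|A_{n,r}|_s\le Cn^2\frac{\rho_s}{\delta}w_{n+2,r},\qquad \omega_{n,r}|T_{n,r}|_s\le Cy_{n,r}. \tag{2.11}$$

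*Local parts.* For n = 2, 4 we integrate Loc of (2.6) from 0 to s, using part (ii) of the Lemma.

At small external momenta, the line joining a tree carries a momentum close to a point of 2πΛℤ⁴. For s ≥ 1, Ḋ_s vanishes near all these points. So Loc T_{n,r} contributes only for s ≤ 1.

The loop term is nonzero only if ℓ ≥ 1. In that case ω_{n,r}(s) ≤ (ρ_s/ρ_t)ω_{n,r}(t) for t ≤ s. Since sρ_s ≤ γ/θ, we obtain

$$\omega_{n,r}(s)\,|\mathrm{Loc}\,V_{n,r}(s)|_s\le C\Big[\delta\,\mathbf 1_{(n,r)=(4,1)}+\frac\gamma\delta w_{n+2,r}+y_{n,r}\Big]. \tag{2.12}$$

*Remaining parts.* We integrate these from L down to s. At s = L they vanish for n ≥ 6. For n = 2, 4, the form (2.4) gives |V_{n,r}(L)|_L ≤ C|Loc V_{n,r}(L)|_L, which is controlled by (2.12).

Since ℓ ≤ N, we have ω_{n,r}(s) ≤ e^{θ(t−s)}ω_{n,r}(t) for s ≤ t. Parts (i) and (iii) of the Lemma supply a decay rate max(n−4, 2), and

$$\max(n-4,2)-\theta-\sigma\ge\theta n/6 . \tag{2.13}$$

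The integral over t therefore yields a factor C/n. Also nρ_s ≤ 4γ, because n ≤ 2N+2. Combining this with (2.11) and (2.12),

$$n\,w_{n,r}\le C\Big[\delta\,\mathbf 1_{(n,r)=(4,1)}+\frac\gamma\delta(n+2)w_{n+2,r}+y_{n,r}\Big].$$

By induction every w_{n,r} is finite. Let Σ_r be the sum in (2.9) over orders at most r. Then

$$\Sigma_r\le C\delta+C(\gamma/\delta)\Sigma_r+C\Sigma_{r-1}^2 .$$

If Cγ/δ ≤ 1/2 and 16C²δ ≤ 1, induction gives Σ_r ≤ 4Cδ. This proves (2.9).

*The difference.* For s ≤ L, the kernel Ḋ_s − Ḋ′_s obeys (2.5) with an extra factor e^{−2(L−s)}. For κ ≪ Λ this follows from ε(p) = p² + O(a²p⁴), with the corresponding derivative bounds. For κ comparable to Λ no gain is needed.

Subtract the two flow equations. Each source term then contains either V − V′ or Ḋ − Ḋ′. The local parts agree at s = 0. The data at s = L are bounded by (2.9) for the two theories.

Repeat the preceding estimates with the extra weight e^{σ(L−s)}. This weight decreases with s, so it is harmless in the upward integration. In the downward integration it is allowed for in (2.13). The sum Y in (2.10) therefore satisfies

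$$Y\le C\delta+C(\gamma/\delta)(\delta+Y)+C\delta(\delta+Y).$$

For small δ and γ/δ this gives (2.10). ∎

We note the consequences. From now on constants may depend on δ and γ. Taking s = L in (2.9),

$$|\lambda_r|\le C\rho_L^{1-r},\qquad |z_r|\le C\rho_L^{-r}\qquad(r\le N). \tag{2.14}$$

For r ≥ 1 the lattice coefficients of the Schwinger functions are

$$S^\Lambda_{n,r}=-n!\,V_{n,r}(0)[\psi_1,\dots,\psi_n],\qquad \psi_i(x)=a^4\sum_yD(x-y)f_i(y).$$

By Poisson summation, ψ_i = (1−Δ)⁻¹f_i + O(Λ⁻²) in each Schwartz seminorm.

By (2.10), the continuum variant converges as Λ′ → ∞. Its limit is the usual renormalized theory [2]. Taking N = r and s = 0 in Proposition 1 gives

$$|S_{n,r}|+|S^\Lambda_{n,r}|\le C(r/\gamma)^r,\qquad |S^\Lambda_{n,r}-S_{n,r}|\le C\Lambda^{-\sigma}(r/\gamma)^r . \tag{2.15}$$

Here C depends on n and on finitely many seminorms of the f_i. The free terms, with r = 0, obey the same bounds.

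### B. The exact theory with truncated counterterms

Let g now be a positive number, and assume

$$b/5\le Ng\le b,\qquad gL\le c_1 . \tag{2.16}$$

Truncate ν, z and λ at order N. We have g/ρ_L ≤ 2b/γ, which is small. So (2.14) gives g/2 ≤ λ ≤ 2g and |z| ≤ 1/2. Thus (2.4) defines a stable ferromagnetic model.

Let R be an even multiple of a with e^{b′/g} ≤ R ≤ 2e^{b′/g}. Taking c₁ small enough makes g as small as we need, and ensures that Λ¹² ≤ R.

**Proposition 2.** *In infinite volume this model satisfies*

$$\Big|\langle\phi(f_1);\dots;\phi(f_n)\rangle-\sum_{r\le N}g^rS^\Lambda_{n,r}\Big|\le C/R . \tag{2.17}$$

*Moreover G(p) = G(0) − G₂p² + O(p⁴), where G(0) and G₂ equal 1 + O(1/R). Also U(0) = −g + O(1/R).*

We use the following known inequalities for the lattice φ⁴ model. Write φ(J) = a⁴Σ J(x)φ(x) and (J,J′) = a⁴Σ J(x)J′(x). Let φ_A denote a product of fields. The bond coupling is j = (1+z)a².

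- *Griffiths* [13]. Moments are nonnegative, and ⟨φ_Aφ_B⟩ ≥ ⟨φ_A⟩⟨φ_B⟩. Hence moments increase with the bond couplings and decrease with the bare mass.
- *Lebowitz* [13]. For |A| even, ⟨φ_A; φ_uφ_v⟩ ≤ Σ⟨φ_{A₁}φ_u⟩⟨φ_{A∖A₁}φ_v⟩, summed over odd subsets A₁ of A.
- *Newman* [14]. Each moment is at most its Wick sum. For J ≥ 0, ⟨e^{φ(J)}⟩ ≤ exp(½⟨φ(J)²⟩).
- *Gaussian domination* [15]. On an even torus, for J of mean zero, ⟨e^{φ(J)}⟩ ≤ exp[(J,ε⁻¹J)/(2(1+z))].
- *Simon–Lieb* [16]. Let ⟨·⟩_B be the model in a set B with φ = 0 outside. For x ∈ B,

$$\langle\phi_x\phi_y\rangle\le\langle\phi_x\phi_y\rangle_B+j\sum_{u\in B,\ v\notin B,\ u\sim v}\langle\phi_x\phi_u\rangle_B\langle\phi_v\phi_y\rangle .$$

*Proof of Proposition 2.* In Steps 1–4 we work on the torus of side R, with periodized covariances. We write G_R and U_R for the torus functions. We assume provisionally that

$$G_R(0)\le2 . \tag{2.18}$$

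This assumption is removed in Step 4.

**Step 1: a Gaussian bound.** By the Griffiths and Newman inequalities and (2.18), every real J satisfies

$$\langle e^{\phi(J)}\rangle\le\langle e^{\phi(|J|)}\rangle\le e^{(J,J)}.$$

Split J into its Fourier components with ε(p) ≤ 1 and with ε(p) > 1. Use this bound on the first part and Gaussian domination on the second. The Schwarz inequality gives

$$\langle e^{\phi(J)}\rangle\le e^{4(J,DJ)}. \tag{2.19}$$

Let X_s, 0 ≤ s ≤ L, be the Gaussian process with independent increments and covariance D_s. It takes values in a finite-dimensional space of trigonometric polynomials. Call its law P₀, and let P be the probability measure proportional to e^{−V(X_L)}P₀. Under P, the restriction φ of X_L to the lattice is the interacting field.

Any linear functional Y of the process can be written as φ(J) + Y′, where Y′ is independent of φ under P₀. The density of P depends only on φ. So Y′ keeps its law and its independence under P, and

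$$E_P\,e^Y\le e^{4\,\mathrm{Var}_{P_0}Y}. \tag{2.20}$$

**Step 2: large fields.** Put

$$\|\phi\|_s=\max_{|\alpha|\le4}\sup_x\kappa^{-1-|\alpha|}|\partial^\alpha\phi(x)|,\qquad H^2=\frac{\delta}{2g}.$$

Divide the range of (s,x) into at most C(ΛR)⁴ cells, each of length at most 1 in s and side of order κ⁻¹ in x. On a cell, (2.5) shows that κ^{−1−|α|}∂^αX_s(x) has bounded P₀-variance. Its increments have variance at most C(|s−s′| + κ²|x−x′|²).

By (2.20), the process is sub-Gaussian under P with the same bounds. Dudley's tail inequality [17] bounds the probability that its supremum over a cell exceeds h by Ce^{−h²/C}. Hence, for small b′,

$$P\big(\sup_s\|X_s\|_s\ge H/4\big)\le C(\Lambda R)^4e^{-H^2/C}\le R^{-60}. \tag{2.21}$$

The same bound holds for P₀.

**Step 3: comparison with the truncated flow.** Let W_s = Σ_{r≤N}Σ_n g^rV_{n,r}(s). We evaluate it on periodic fields by integrating x₁ over one period. Then W_L = V. Two basic estimates are

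$$|v[\phi]|\le(\kappa R)^4|v|_s\|\phi\|_s^n,\qquad g^rH^{n-2}\le2^{-r}\omega_{n,r}(s). \tag{2.22}$$

The second holds because g ≤ ρ_L/2 and gH² = δ/2.

Let Δ_s be the Laplacian in field space associated with the periodized Ḋ_s. Write

$$\partial_sW_s+\tfrac12\Delta_sW_s-\tfrac12(\nabla W_s,\dot D_s\nabla W_s)=e(s)+E_s(\phi).$$

Here e(s) is the field-independent loop of the quadratic terms. By (2.6), E_s has only two sources.

- The tree terms with r₁ + r₂ > N. For ‖φ‖_s ≤ H, the bounds (2.7), (2.9) and (2.22) show that they total at most C(κR)⁴H²2^{−N}.
- The periodic images of Ḋ_s in the loop terms. Their sum has α-th derivative at most Cκ^{2+|α|}(κR)^{−q}(1+κ|x|)^q. The last factor is absorbed by the weight in the norm. For ‖φ‖_s ≤ H these terms total at most CN(κR)^{4−q}.

Since b′ is small compared with b,

$$\int_0^L\sup_{\|\phi\|_s\le H}|E_s(\phi)|\,ds\le R^{-25}. \tag{2.23}$$

On the same fields, (2.5) and (2.9) give

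$$\|\dot D_s\nabla W_s(\phi)\|_s\le C\sum_{n,r}n\,g^r|V_{n,r}|_sH^{n-1}\le CC_0\delta H\le H/8 . \tag{2.24}$$

The constant C here does not depend on δ. The last inequality is our final requirement on δ.

Call a source J *admissible* if (J,DJ) ≤ 1 and ψ = DJ satisfies ‖ψ‖₀ ≤ 1. Fix such a source. Let τ be the first time at which ‖X_s‖_s = H/2, with τ = ∞ if there is none. By Itô's formula,

$$M_s=\exp\Big[W_0(\psi)-W_s(X_s+\psi)+\int_0^s\big(e(t)+E_t(X_t+\psi)\big)dt\Big],$$

stopped at τ, is a bounded P₀-martingale of mean one. It is the stochastic exponential of −∫∇W·dX. Let Q = M_{τ∧L}P₀.

By Girsanov's theorem, the process

$$X_s+\int_0^{s\wedge\tau}\dot D_t\nabla W_t(X_t+\psi)\,dt$$

has law P₀ under Q. We have ‖·‖_s ≤ e^{t−s}‖·‖_t for t ≤ s. So by (2.24) the integral has ‖·‖_s-norm at most H/8. It follows from (2.21) that Q(τ ≤ L) ≤ R⁻⁶⁰.

Next put 𝒵(ψ) = E_{P₀}e^{−V(X_L+ψ)}. Let π_ψ be the probability of {τ ≤ L} under the measure proportional to e^{−V(X_L+ψ)}P₀.

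Make the Cameron–Martin shift X_s → X_s − D_sJ. It turns this measure into P tilted by e^{φ(J)}. By the Schwarz inequality, ‖D_sJ‖_s ≤ C ≤ H/4. Also ⟨e^{φ(J)}⟩ ≥ 1. Hence (2.19) and (2.21) give

$$\pi_\psi\le\langle e^{2\phi(J)}\rangle^{1/2}R^{-30}\le e^8R^{-30}.$$

Now use (2.23) in the identity Q(τ > L) = E_{P₀}[M_L; τ > L]. We find

$$Q(\tau>L)=\exp\Big[W_0(\psi)+\int_0^Le(s)\,ds+O(R^{-25})\Big]\,\mathcal Z(\psi)\,(1-\pi_\psi).$$

Divide by the same identity at ψ = 0. Since 𝒵(ψ)/𝒵(0) = e^{−(J,DJ)/2}⟨e^{φ(J)}⟩, we conclude that

$$F(J):=\ln\langle e^{\phi(J)}\rangle-\tfrac12(J,DJ)+W_0(DJ)\qquad\text{satisfies}\qquad|F(J)|\le R^{-24}. \tag{2.25}$$

**Step 4: correlation functions on the torus.** Consider F(tJ) for −1 ≤ t ≤ 1. Its k-th derivative is at most C_kR⁴. For the logarithm this follows from (2.19). For W₀ it follows from Cauchy's estimate, because (2.9) and (2.22) give |W₀(tψ)| ≤ CR⁴ for complex |t| ≤ 2.

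The Landau–Kolmogorov inequality on an interval states that

$$\|F^{(n)}\|_\infty\le C_n\big(\|F\|_\infty+\|F\|_\infty^{1/2}\|F^{(2n)}\|_\infty^{1/2}\big).$$

Together with (2.25) it gives

$$\Big|\frac{d^n}{dt^n}F(tJ)\Big|_{t=0}\le C_nR^{-10}. \tag{2.26}$$

Take the constant source J = R⁻². By (2.8), the quadratic part of W₀ vanishes on constants. So (2.26) with n = 2 gives G_R(0) = 1 + O(R⁻¹⁰).

We can now remove (2.18). Keep N, H and R fixed, and replace g by any g′ ∈ [0,g] in the counterterms and in W. All the estimates above remain valid. Thus, for each g′, the bound G_R(0) ≤ 2 implies G_R(0) ≤ 3/2. The quantity G_R(0) is continuous in g′, and it equals 1 at g′ = 0. Hence (2.18) holds at g′ = g.

The constant source with n = 4 gives

$$U_R(0)=-g+O(R^{-6}). \tag{2.27}$$

The source J = √2 R⁻² cos(p·x), with p along an axis and |p| = 2π/R, gives

$$G_R(p)=1-p^2+O(R^{-4}). \tag{2.28}$$

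Here we used that the quadratic kernel of W₀ is O(p⁴).

A periodized Schwartz function is a bounded multiple of an admissible source. Periodizing the ψ_i changes the n-linear part of W₀ by O(R^{−q}), because of the weight in the norm. So polarization of (2.26) proves (2.17) on the torus.

**Step 5: infinite volume.** Let B_k = [−ka,ka]⁴. Let h_k be the sum of j⟨φ₀φ_u⟩_{B_k} over the bonds uv leaving B_k. Put k₀ = ⌈32Λ²⌉. These cubes fit in the torus, so the Griffiths inequality gives

$$\sum_{k=1}^{k_0}h_k\le4j\,a^{-4}G_R(0)\le16\Lambda^2 .$$

Hence h_k ≤ 1/2 for some k ≤ k₀.

Apply the Simon–Lieb inequality with translates of this cube. It first shows that the two-point function is at most 2 sup⟨φ_xφ_y⟩_{B_k} ≤ 4Λ⁴. Iteration then gives

$$\langle\phi_x\phi_y\rangle\le8\Lambda^4\,2^{-|x-y|_\infty/(34\Lambda)}. \tag{2.29}$$

This holds on the torus, in every box, and in infinite volume. It also holds if some bonds are weakened.

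Take n points in [−R/8,R/8]⁴. Switch off continuously the bonds leaving the cube [−R/4,R/4]⁴, either in the torus or in a large box. The Lebowitz and Newman inequalities bound the derivative of the moment by a sum of products of two-point functions. Each product contains a factor that joins one of the n points to the boundary of the cube.

Since Λ¹² ≤ R, (2.29) shows that the moment changes by O(R^{−k}) for every k. The torus and infinite-volume moments therefore agree to this accuracy. At arbitrary points the moments are at most C_nΛ^{2n}, so the tails of the f_i also contribute O(R^{−k}). This proves (2.17).

The Griffiths and Lebowitz inequalities bound the modulus of the connected four-point function by the sum of any two of its three Wick pairings. It therefore decays exponentially in the diameter of the four points, on the scale given by (2.29). So our estimates for G_R(0), U_R(0) and G_R(p) hold in infinite volume as well.

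Finally, (2.29) gives a⁴Σ_x|x|⁴⟨φ₀φ_x⟩ ≤ CΛ¹². Taylor's formula and (2.28) yield G₂ = 1 + O(Λ¹²R⁻²) = 1 + O(1/R). ∎

### C. Proof of the theorem

We first show that every model in the theorem is one of those in part B. The hypothesis gives λ₀ ≤ c/ln 5, so λ₀ is small. Put N₀ = ⌊b/(2λ₀)⌋.

Let Λ₁ range over [1, 3e^{c/(2λ₀)}]. Truncate the counterterms for cutoff Λ₁ at order N₀, and consider the equation

$$\frac{\lambda(g_1)}{(1+z(g_1))^2}=\lambda_0 .$$

By (2.14), the left side has derivative between 1/2 and 3/2 on [0,2λ₀]. So there is a unique solution g₁ in this interval, and g₁ ≥ λ₀/2. It is continuous in Λ₁, because the counterterm coefficients are convergent lattice Feynman integrals. For small c, (2.16) holds with (N₀, g₁, Λ₁).

Multiply the field by (1+z)^{1/2}. We obtain a model (2.1) with coupling λ₀ and with

$$a^2m_0^2=\frac{1+\nu}{\Lambda_1^2(1+z)},\qquad \chi=\Lambda_1^2(1+z)\big(1+O(1/R)\big).$$

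At the lower end of the range of Λ₁ we have χ < 5. At the upper end we have χ > e^{c/λ₀}. Since χ is monotone in the bare mass, the given value of a²m₀² lies between its values at the two ends. By continuity it is attained at some Λ₁.

Use the units of part B for this Λ₁. Proposition 2 shows that the exact parameters (2.2) exist and satisfy

$$m=1+O(1/R),\qquad Z=(1+z)\big(1+O(1/R)\big),\qquad g=g_1+O(1/R).$$

This proves the assertions about Z and g/λ₀.

By (2.15), the polynomial Σ_{r≤N₀}g^rS_{n,r} and its derivative in g are uniformly bounded for gN₀ ≤ 2b. It is also a bounded multilinear form in the f_i. Replacing g₁ by g, and rescaling the field and the test functions to the exact Z and m, therefore costs O(1/R). Combining (2.17) with (2.15),

$$\Big|S_n-\sum_{r\le N_0}g^rS_{n,r}\Big|\le C\big[e^{-b'/(2g)}+(m/\Lambda)^\sigma\big]. \tag{2.30}$$

It remains to change N₀ to an arbitrary N. We have b/10 ≤ gN₀ ≤ 2b, and

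$$e^{-b'/(2g)}\le(N+1)!\,(2g/b')^{N+1}.$$

Suppose N < N₀. Up to r = N₀, successive terms of the sequence (gr/γ)^r have ratio at most 1/2. So the orders N < r ≤ N₀ contribute at most C(N+1)!(eg/γ)^{N+1}.

Suppose N > N₀. Then 10gN/b ≥ 1, and each order N₀ < r ≤ N contributes at most C(10gN/b)^{N+1}. There are at most N such orders.

In both cases the total is at most CK^N N! g^{N+1}. This proves (2.3). ∎

## III BOUNDS FOR Λ AND THE FINITE PERTURBATIVE PROGRAM

We return to the proposal of [1]. Throughout this section the hypothesis of the theorem holds, and L = ln(10Λ/m).

**(i) The finite program.** In φ⁴ theory the mass diverges quadratically. We therefore fix the mass, and with it the field normalization, order by order, and apply the prescription of [1] to the coupling.

Re-express the lattice series for g and S_n as series in the coupling λ of (2.4). Truncate both at order N. Solve the truncated equation for λ exactly, taking the branch with λ = 0 at g = 0. Substitute this root in the truncated S_n, and call the result S_n^{[N]}.

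**Corollary.** *There is K₁ such that, if N ≥ 1 and K₁g(N+L) ≤ 1, this root exists and*

$$\big|S_n^{[N]}-S_n\big|\le C\Big[\big(K_1g(N+L)\big)^{N+1}+(m/\Lambda)^\sigma\Big]. \tag{3.1}$$

*Proof.* Put ρ = γ/(N+L), g = ρu and λ = ρw. By (2.14) and (2.15), the series for w and for S_n in powers of u have coefficients bounded through order N, uniformly in N and L. Also w = u + O(u²).

By the inverse function theorem and Cauchy's estimates, inversion and composition preserve a geometric bound on coefficients. So does truncation. Hence the root and S_n^{[N]} are analytic and bounded in a disc |u| ≤ u₀, with u₀ independent of N and L.

Through order N, the Taylor coefficients of S_n^{[N]} in g are the S^Λ_{n,r}. Cauchy's estimate gives

$$\Big|S_n^{[N]}-\sum_{r\le N}g^rS^\Lambda_{n,r}\Big|\le C\big(2g/(u_0\rho)\big)^{N+1}\qquad\text{for }g\le u_0\rho/2 .$$

Now apply (2.15) and (2.3), and enlarge K₁. ∎

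This gives a sufficient condition for the rearrangement at every order, namely that g(N + L) be small. It also bounds the remainder of [1], and shows that the finite program approximates the exact theory.

**(ii) What can be learned about Λ.** The logarithm in (3.1) is really present in the finite program. At N = 2 one solves

$$g=\lambda-\big(\beta L+O(1)\big)\lambda^2,\qquad \beta=\frac{3}{16\pi^2}.$$

The six-point function is then λ²S^Λ_{6,2}. This differs from the tree value g²S^Λ_{6,2} by the factor 1 + 2βgL + ….

Now hold gL fixed and small, and let g → 0. This factor stays away from 1. The theorem, on the other hand, gives S₆ = g²S_{6,2} + O(g³). So in this limit the usual truncation is the accurate one.

The same reasoning applies at every order. With gL fixed, the exact remainder after N orders is O(g^{N+1}). It cannot contain a term of order g(gL)^N. In the present model, such a term therefore gives no bound on Λ.

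The true sensitivity to Λ is much weaker. Take two theories covered by the theorem, with the same m and g and with cutoffs Λ ≤ Λ′. Optimal truncation of (2.3) gives, for some c′ > 0,

$$|S_n(\Lambda)-S_n(\Lambda')|\le C\big[e^{-c'/g}+(m/\Lambda)^\sigma\big].$$

Within this range, the intrinsic scale affects the Schwinger functions at energies of order m only through a power correction and an exponentially small term.
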